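# Quantum Bubble Nucleation from Perturbation Theory: Proof and Range of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Yasuta proposed to compute the decay rate of the false vacuum of the $O(N)$ symmetric $\phi^4$ model by Borel resummation of vacuum bubble diagrams. In field theory, the analyticity behind their formula has remained an assumption, and convergence has only been tested numerically. We prove both in $D=1$ and $D=2$, for every $N$, in the continuum and in infinite volume. The formula converges below a threshold coupling $g_c>0$, at a rate which we determine, and diverges above it. The threshold is one eighth of that for the stable sign of the coupling, and it is finite in quantum mechanics.

## 1. Introduction

In this paper, we prove that the tunneling rate of a metastable field theory can be computed from its ordinary perturbation series, and we characterize the couplings for which the formula of Suzuki and Yasuta [1] does so. We consider the Hamiltonian

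$$
H=\int d^{D-1}x\left[\frac12\pi^2+\frac12(\partial_x\phi)^2+\frac12\phi^2-\frac{g}{4!}(\phi^2)^2\right],\qquad D=1,2, \tag{1.1}
$$

for an $N$ component field, in units $\hbar=m=1$. In $D=2$ it is normal ordered, as in [1]. We write $u=-g$. For $u>0$ the model is stable, and its vacuum energy density ${\cal E}(u)$ has the expansion $\sum_nc_n(-u)^n$ in vacuum bubbles. Following [1], the decay width per unit volume for $g>0$ is defined by analytic continuation, as $-2\,{\rm Im}\,{\cal E}(ge^{-i\pi})$.

Let $S_0$ be the bounce action, which is $8$ in $D=1$ and $35.10\ldots$ in $D=2$. For $b>0$ and real $s$, define

$$
B(z)=\sum_n\frac{c_nz^n}{\Gamma(n+b)},\qquad z=\frac{4S_0\lambda}{(1+\lambda)^2},\qquad (1+\lambda)^{2s}B(z)=\sum_kd_k\lambda^k . \tag{1.2}
$$

The $P$th approximation uses only $c_0,\dots,c_P$:

$$
{\cal E}_P=g^{-b}\int_0^\infty dz\,e^{-z/g}z^{b-1}(1+\lambda)^{-2s}\sum_{k=0}^Pd_k\lambda^k , \tag{1.3}
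$$

where the path runs above the cut $z\ge S_0$. The formula of [1] is ${\rm Im}\,{\cal E}_P$ with $b=(D+N)/2$ and $s=0$. It worked well in $D=1$ but showed no convergence in $D=2$. Recently Suzuki [2] freed the two parameters (our $b$ is his $b+1$) and obtained stable numbers in $D=2$ from the nine loop series of [3]. That work still assumes that $B$ has no singularity off the cut, and it remarks that no proof is known to its author.

The known rigorous results do not supply one. Borel summability of $\phi^4_2$ [4] concerns the stable side and does not cross the negative $u$ axis. Analyticity up to $|\arg u|<3\pi/2$ is known in quantum mechanics [5] and in zero dimensional models [6], and it gives (B) below in those cases. The convergence of conformally mapped Borel series has been discussed under assumptions on the growth of $d_k$ [7]. In particular, the relation between a growth $\exp({\rm const}\cdot k^{2/3})$ and a half plane in $u^{-1/3}$ goes back to Le Guillou and Zinn-Justin. Here the analyticity and the growth are derived from the model.

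Put $\zeta=u^{-1/3}$ and $\delta=\cos(\frac13\arg u)$. We prove the following for $D=1,2$ and all $N\ge1$.

**(A)** *For every $A\ge1$ there is $r>0$ such that ${\cal E}$ continues analytically from small positive $u$ to*

$$
{\cal D}_A=\{\,|\arg u|<3\pi/2,\quad 0<|u|<\min(r,A\delta^2)\,\}. \tag{1.4}
$$

*There $|\partial_u^n({\cal E}-c_0)|\le n!^2(r\delta^2)^{-n}$ for all $n\ge0$, and the Taylor series at $u=0$ is the perturbation series.*

**(B)** *$B(z)$ is analytic in $\mathbb C\setminus[S_0,\infty)$.*

**(C)** *Let $\sigma_c$ be the infimum of those $\sigma>0$ for which ${\cal E}$ continues analytically to ${\rm Re}\,\zeta>\sigma$, and put $g_c=(2\sigma_c)^{-3}$. Then $0<g_c\le\infty$. For every $b$ and $s$, and for $0<g<g_c$,*

$$
\limsup_{P\to\infty}P^{-2/3}\ln\left|{\cal E}_P-{\cal E}(ge^{-i\pi})\right|\le-\frac32S_0^{1/3}\left(g^{-1/3}-g_c^{-1/3}\right), \tag{1.5}
$$

*with equality if $g_c<\infty$. For every $g>g_c$ the sequence ${\cal E}_P$ diverges, and ${\rm Im}\,{\cal E}_P$ diverges for almost every such $g$. For the stable sign, the threshold of convergence is $u=8g_c$.*

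Sections 2, 3 and 4 prove (A), (B) and (C), respectively. Sections 5 and 6 discuss the threshold in each dimension.

## 2. Continuation to the Metastable Region

The usual way to reach $u<0$ is to rotate the field by a phase; see [8] for hierarchical and lattice models. This multiplies the absolute value of the Gaussian measure by a fixed factor for every mode, which is fatal in the continuum. We rotate only the *tail* of each mode, beyond a point which grows with the momentum. The modes are wavelets, as in the phase cell expansions of Battle and Federbush [9]. Throughout this section, $C$ denotes constants independent of $u$, the cutoffs and the volume.

*Modes.* Apply $(1-\partial^2)^{-1/2}$ to the real orthonormal Meyer basis [9] in each field component. This gives an orthonormal basis $e_i$ of the Sobolev space $H^1$. The free field is $\phi=\sum_i\xi_ie_i$, with independent standard Gaussian $\xi_i$.

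Each mode has a level $l\ge0$ and a center $x_i$, which lies in a unit cube $Q_{a(i)}$, $a(i)\in\mathbb Z^D$. A cube contains $O(2^{lD})$ modes of level $l$. Level $0$ consists of the scaling functions, and the other modes have smooth Fourier transforms supported at $|p|\sim2^l$. Hence $e_i=2^{-l}{\rm div}f_i$ for $l\ge1$, and for every $m$

$$
|e_i|+|f_i|+2^{-l}|\nabla e_i|\le C_m2^{l(D/2-1)}(1+2^l|x-x_i|)^{-m}, \tag{2.1}
$$

where $f_i$ is omitted for $l=0$.

We keep the modes with $l\le J$ in a finite set of cubes $\Lambda'$, and place the interaction on $\Lambda\subset\Lambda'$. For later use, we weight the modes seen by the cube $Q_a$:

$$
e_i^a=w_{a,a(i)}e_i,\qquad \phi_a=\sum_i\xi_ie_i^a,\qquad V_a=\frac1{4!}\int_{Q_a}:\!(\phi_a^2)^2\!: . \tag{2.2}
$$

The colons denote Wick ordering in the $\xi_i$ for $D=2$, and are to be ignored for $D=1$.

The model itself has $w\equiv1$ and partition function $Z=\langle\exp(-u\sum_{a\in\Lambda}V_a)\rangle$. For $u>0$, ${\cal E}-c_0$ is the limit of $-|\Lambda|^{-1}\ln Z$, taken first in $J$ and $\Lambda'$ and then in $\Lambda$ [10].

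Write $\langle a\rangle=1+|a|$. We call a real matrix $w$, not necessarily symmetric, *admissible* if $|w_{aa'}|\le4\langle a-a'\rangle^{23}$. Since $m$ in (2.1) is arbitrary, $e_i^a$ then obeys (2.1) on $Q_a$ with an additional factor $\langle a-a(i)\rangle^{-3}$. All estimates below are uniform in admissible $w$.

*Contour.* Let $\omega=e^{-i\psi/2}$ and $R_i=\varepsilon(l+1)$, where $\varepsilon\le1$ will be fixed by $A$. We integrate $\xi_i$ along the segment $[-R_i,R_i]$ and the two arms $\pm(R_i+\omega[0,\infty))$. On this contour

$$
\xi_i=\eta_i+\omega\rho_i,\qquad \phi_a=X_a+\omega\Phi_a,\qquad X_a=\sum_i\eta_ie_i^a,\qquad\Phi_a=\sum_i\rho_ie_i^a. \tag{2.3}
$$

Here $\eta_i$ and $\rho_i$ are real, $|\eta_i|\le R_i$, and $\rho_i\ne0$ only on the arms.

Suppose that $|\psi|<\pi/2$ and $|\arg u-2\psi|<\pi/2$. At finite cutoffs $X_a$ is bounded and ${\rm Re}\,u\omega^4>0$, so ${\rm Re}\,uV_a$ is bounded below. The Gaussian factor decays on the arms. The integral is therefore analytic in $u$ and, by Cauchy's theorem, independent of $\psi$. At $\psi=0$ it is the original integral. The continuation to $|\arg u|<3\pi/2$ is thus given by $\psi=\frac13\arg u$, for which

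$$
{\rm Re}\,\omega^2=\delta,\qquad{\rm Re}\,u\omega^4=\delta|u|,\qquad {\rm Re}\,\omega>\tfrac12+\tfrac15 .
$$

It follows that

$$
|e^{-\xi_i^2/2}|\le e^{-\eta_i^2/2-R_i|\rho_i|/2}\;e^{-\delta\rho_i^2/2-\varepsilon|\rho_i|/5}. \tag{2.4}
$$

Let $\nu$ be the product probability measure obtained by normalizing the first factor on each contour. Relative to $\sqrt{2\pi}$, the normalization of mode $i$ is at most $1+2e^{-R_i^2/2}/R_i$. The product of these numbers over *all* modes of a cube is finite, because $\sum_l2^{lD}e^{-\varepsilon^2(l+1)^2/2}<\infty$. For the same reason the Hermite polynomials satisfy

$$
|\langle{\rm He}_n(\eta_i)\rangle_\nu|\le C2^{-l},\qquad 1\le n\le4. \tag{2.5}
$$

*Wick powers.* On a unit cube we have the Sobolev embeddings $W^{1,4/3}\subset H^{1/2}\subset L^4$. Let $\|\cdot\|_*$ be the Hilbert norm dual to $H^{1/2}(Q_a)$, so that $\|F\|_*\le C\|F\|_{L^{4/3}}$. Put

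$$
M_a=1+\sum_{k=2}^4\|:\!X_a^k\!:\|_*,
$$

with all tensor components included. We claim that for every $\tau>0$ and every finite set of cubes $Y$,

$$
\Big\langle\exp\Big(\tau\sum_{a\in Y}M_a^4\Big)\Big\rangle_\nu\le C_\tau^{|Y|}. \tag{2.6}
$$

In $D=1$, (2.1) makes $X_a$ uniformly bounded, and there is nothing to prove. In $D=2$, let $F_{a,l}$ be the change of $:\!X_a^k\!:$ when level $l$ is added to the lower levels, and put $L=l+1$. By (2.1), the sum of $|e_i^a(x)|$ over one level is bounded. The field up to level $l$ is then $O(L^2)$ and its Wick constant is $O(L)$, so $|F_{a,l}|\le CL^8$.

Now condition on the lower levels. Every term of $F_{a,l}$ contains a nonconstant Hermite polynomial in a variable of level $l$. By (2.5), the mean of $F_{a,l}$ is at most $CL^62^{-l}$ pointwise. Changing one $\eta_i$ of level $l$ changes $F_{a,l}$ by at most $CL^7|e_i^a|$ pointwise, and hence by at most

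$$
CL^7\,2^{-3l/2}\langle a-a(i)\rangle^{-3}
$$

in the norm $\|\cdot\|_*$. There are $O(4^l)$ such variables per cube. The Efron–Stein inequality [11], which holds for Hilbert space valued functions, therefore bounds the conditional mean of $\|F_{a,l}\|_*$ by $\beta_l=CL^72^{-l/2}$.

Let $G_l$ be the sum of $\|F_{a,l}\|_*$ over $a\in Y$ and $k$. The squares of its one variable differences add up to at most $\beta_l^2|Y|$, after enlarging $C$. The bounded differences inequality [11] gives

$$
\langle e^{\tau_lG_l}\mid\text{lower levels}\rangle_\nu\le\exp\left[|Y|(\tau_l\beta_l+\tau_l^2\beta_l^2)\right].
$$

By Hölder's inequality,

$$
\Big(\sum_l\|F_{a,l}\|_*\Big)^4\le C\sum_lL^6\|F_{a,l}\|_*^4\le C\sum_lL^{30}\|F_{a,l}\|_*.
$$

Take $\tau_l=C\tau L^{30}$ and integrate out the levels from the top. Since $\sum_l\tau_l\beta_l<\infty$, this proves (2.6).

*Stability.* Put $h_a=\|\Phi_a\|_{H^1(Q_a)}$ and $n_a=\|\Phi_a\|_{L^4(Q_a)}\le Ch_a$. The modes of the cube $a'$ contribute at most $C\langle a-a'\rangle^{-3}(\sum_{a(i)=a'}\rho_i^2)^{1/2}$ to $h_a$. This follows from orthonormality when the cubes coincide or touch, and from (2.1) otherwise. Therefore

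$$
\sum_ah_a^2\le C_0\sum_i\rho_i^2,\qquad\sum_ah_a\le C_0\sum_i|\rho_i|, \tag{2.7}
$$

with $C_0$ independent of $\varepsilon$.

We expand $V_a$ in powers of $\Phi_a$ and estimate the terms in the manner of Barashkov and Gubinelli [12]. The cubic term is the delicate one. By (2.1), $X_a$ is its level $0$ part plus a divergence ${\rm div}\,U$, and both that part and $U$ are bounded by $C\varepsilon$ for *every* configuration. Integration by parts and the trace inequality bound the cubic term by $C\varepsilon\|\Phi_a^3\|_{W^{1,1}}\le C\varepsilon n_a^2h_a$. For the quadratic term we use $\|\Phi_a^2\|_{W^{1,4/3}}\le Cn_ah_a$. Dropping the index $a$, we obtain

$$
-{\rm Re}\,uV\le-\frac{\delta|u|}{24}n^4+C|u|\left(\varepsilon n^2h+Mnh+Mh+M\right),
$$

with $C$ independent of $\varepsilon$. Young's inequality gives

$$
\begin{aligned}
C|u|\varepsilon n^2h&\le\frac{\delta|u|}{48}n^4+C_1\varepsilon^2\frac{|u|}{\delta}h^2,\\
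C|u|Mnh&\le\frac{\delta|u|}{48}n^4+\frac{\delta h^2}{12C_0}+C\frac{|u|^3}{\delta^3}M^4,\\
C|u|Mh&\le\frac{\delta h^2}{12C_0}+C\frac{|u|^2}{\delta}M^2 .
\end{aligned}
$$

Let $|u|\le\min(1,A\delta^2)$, so that $|u|/\delta\le\min(A\delta,\sqrt A)$. We now fix $\varepsilon$ so that $C_1\varepsilon^2A\le1/(12C_0)$, and from here on constants may depend on $A$. We obtain

$$
-{\rm Re}\,uV_a\le\frac{\delta h_a^2}{4C_0}+CM_a^4,\qquad|V_a|\le C(M_a^2+h_a^2)^2, \tag{2.8}
$$

where the second bound comes from the same expansion.

Let $V_Y=\sum_{a\in Y\cap\Lambda}V_a$. By (2.4), (2.7) and (2.8), the absolute value of the measure for the modes in $Y$, including $e^{-uV_Y}$, is at most

$$
C^{|Y|}\exp\Big(C\sum_{a\in Y}M_a^4-\frac\delta4\sum_i\rho_i^2-\frac\varepsilon5\sum_i|\rho_i|\Big)\,d\nu . \tag{2.9}
$$

*Infinite volume.* We apply the Brydges–Kennedy–Abdesselam–Rivasseau forest formula [13] to the variables $w_{aa'}=w_{a'a}\in[0,1]$, keeping $w_{aa}=1$. The integral factorizes over groups of cubes between which $w$ vanishes. Hence $Z$ is a sum, over families of disjoint sets $Y\subset\Lambda'$, of products of activities

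$$
K(Y)=\sum_{T}\int_{[0,1]^T} dw\,\Big(\prod_{\ell\in T}\frac{\partial}{\partial w_\ell}\Big)\langle e^{-uV_Y}\rangle,\qquad K(\{a\})=\langle e^{-uV_{\{a\}}}\rangle-1 .
$$

Here $|Y|\ge2$, $T$ runs over the trees on $Y$, and only the modes of $Y$ are integrated. After differentiation, each $w_{aa'}$ is set to the smallest tree variable on the path from $a$ to $a'$.

To control all $u$ derivatives at once, we use at each point $u\in{\cal D}_A$ the quantity

$$
\|f\|_u=\sum_n\frac{(r\delta^2)^n}{n!^2}|\partial_u^nf(u)|.
$$

It is submultiplicative by the Leibniz rule, and

$$
\|u\|_u\le2r,\qquad\|e^{-uV_Y}\|_u\le|e^{-uV_Y}|\,e^{2\delta\sqrt{r|V_Y|}}.
$$

For small $r$, (2.7) and (2.8) show that the last factor is absorbed by the first two terms in the exponent of (2.9), with a larger $C$.

Fix a tree, with $q_a$ lines at the cube $a$. Each derivative acts at one of the two ends of its line, and the lines acting at $a$ split into blocks $\cal B$ in at most $q_a!$ ways. Each block produces a factor $-u\,\partial^{\cal B}V_a$. Since $V_a$ is quartic in $w$, a block has at most four lines, so there are at least $(|Y|-1)/4$ blocks.

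For a line $\ell=\{a,a'\}$ write $\langle\ell\rangle=\langle a-a'\rangle$. We represent $V_a$ by Lagrange interpolation at the points $w_{aa'}=j\langle\ell\rangle^{23}$, $j=0,\dots,4$. Then $\partial^{\cal B}V_a$ equals $\prod_{\ell\in\cal B}\langle\ell\rangle^{-23}$ times a combination, with bounded coefficients, of at most $5^4$ values $V_a(w')$ at admissible $w'$.

A product of $k\le q_a$ such values is at most the sum of their $k$th powers in modulus. By (2.8), each power satisfies

$$
|V_a(w')|^k\le C^k(4k)!\,\exp\left[\frac{\varepsilon}{5C_0}(M_a'+h_a')\right],
$$

where the primes refer to $w'$. Choosing one power for each cube selects one row for each cube, and these rows form a single admissible matrix. By (2.7), the last term of (2.9) then absorbs the $h_a'$. What remains is integrated by the Schwarz inequality and (2.6).

Since $\sum_aq_a<2|Y|$, the tree contributes to $\|K(Y)\|_u$ at most

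$$
C^{|Y|}(2r)^{(|Y|-1)/4}\prod_aq_a!^5\prod_{\ell\in T}\langle\ell\rangle^{-23}.
$$

The neighbors of $a$ in the tree are distinct cubes, so $q_a!\le C^{q_a}\prod_{\ell\ni a}\langle\ell\rangle^2$. The factorials thus cost $\langle\ell\rangle^{20}$ per line and leave the summable weight $\langle\ell\rangle^{-3}$. By Cayley's formula, the sum of these weights over all trees with $n$ cubes containing a given cube is at most $C^n$.

For a single cube, the identity $e^{-uV}-1=-uV\int_0^1e^{-\tau uV}d\tau$ and the same estimates give $\|K\|_u\le Cr$. Consequently, for small $r$,

$$
\sum_{Y\ni a}\|K(Y)\|_u\,e^{|Y|}\le1 .
$$

This is the Kotecký–Preiss condition [14]. It implies that the cluster series for $\ln Z$ converges absolutely, with the clusters through any given cube contributing at most $1$. Every nonzero cluster meets $\Lambda$, so

$$
\big\||\Lambda|^{-1}\ln Z\big\|_u\le1\qquad(u\in{\cal D}_A), \tag{2.10}
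$$

uniformly in $J$, $\Lambda'$ and $\Lambda$.

By Vitali's theorem, the limits which exist for $u>0$ exist throughout ${\cal D}_A$, are analytic, and obey the same bound. The bounds on the derivatives are uniform down to $u=0$. The Taylor coefficients at $0$ are therefore the limits of those at finite cutoffs, namely the sums of connected vacuum diagrams. This proves (A).

## 3. Borel Plane and Bounce Action

Put $x=1/u=\zeta^3$ and $\alpha=\arg\zeta$, so that $\delta=\cos\alpha$. We have $|x|\delta^2=|\zeta|({\rm Re}\,\zeta)^2$. A half plane ${\rm Re}\,\zeta\ge\sigma>0$ therefore lies in ${\cal D}_1$ except for a bounded part, and entirely so when $\sigma$ is large. Hence $\sigma_c<\infty$, that is, $g_c>0$. Moreover, ${\cal E}$ is bounded on ${\rm Re}\,\zeta\ge\sigma$ for every $\sigma>\sigma_c$.

By (A), the Taylor remainder of order $n$ is bounded by $C^nn!|u|^n$ in a sector of opening larger than $\pi$. Watson's theorem [15], with Hankel's formula for $1/\Gamma(n+b)$, then shows that $B$ has a radius of convergence $S>0$ and that

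$$
t^{b-1}B(-t)=\frac1{2\pi i}\int dx\,e^{xt}x^{-b}{\cal E} \tag{3.1}
$$

along a Hankel contour.

For $t=|t|e^{i\theta}$ with $|\theta|<\pi$, put $\chi=\cos(\theta/2)$. We let the two ends of the contour run along the rays $3\alpha+\theta=\pm(\pi-|\theta|/2)$, on which ${\rm Re}\,xt=-\chi|xt|$. On and between these rays $\cos\alpha\ge\chi/3$, so they stay within the sector of (A). Thus (3.1) continues $B(-t)$ to $|\theta|<\pi$, and $B$ is analytic off $[S,\infty)$.

We next identify $S$. For $N=1$, it is a theorem that the radius of convergence of the Borel transform of the vacuum energy is the bounce action $S_0$. This is due to Harrell and Simon in $D=1$ and to Breen in $D=2$ [16].

The radius does not depend on $N$, for the following reason. A connected vacuum diagram with $n$ vertices has amplitude at most $K^n$, with $K$ independent of $N$. To see this, place the vertices in unit cubes and use Hölder's inequality to bound each line by its $L^4$ norm on a pair of cubes. Then sum over the cubes along a spanning tree. Counting diagrams by the zero dimensional integral now gives $|c_n(N)|\le C_NK^nn!$.

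Also, $|c_n(N)|$ is a polynomial in $N$ with nonnegative coefficients. Splitting it at degree $\beta n$ gives, for $\beta>0$ and $N'>N$,

$$
|c_n(1)|\le|c_n(N)|\le N^{\beta n}|c_n(1)|+(N/N')^{\beta n}|c_n(N')| .
$$

Taking $N'$ large and then $\beta$ small shows that $S=S_0$ for all $N$. This proves (B).

We need two bounds on the growth of $B$. They come from two ways of joining the rays in (3.1). Only the range $|3\alpha+\theta|<\pi/2$ can give ${\rm Re}\,xt>0$, and in that range

$$
\cos(3\alpha+\theta)\le\frac{\cos^3\alpha}{\chi^2},\qquad\cos(3\alpha+\theta)\le3\cos\alpha .
$$

The first inequality is the concavity of $\ln\cos$, since $\alpha$ is the mean of $3\alpha+\theta$, $-\theta/2$ and $-\theta/2$. The second is trivial for $|\alpha|\le\pi/3$. For larger $|\alpha|$ it follows from $\cos(3\alpha+\theta)\le-\cos3\alpha$.

Join the rays either along ${\rm Re}\,\zeta=\sigma>\sigma_c$, or along $|x|=1/r+1/(A\cos^2\alpha)$. Both arcs have length $O(\chi^{-3})$, and we obtain respectively

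$$
|t^{b-1}B(-t)|\le C_\sigma\Big(\frac1{\chi^3}+\frac1{\chi|t|}\Big)\exp\frac{\sigma^3|t|}{\chi^2}, \tag{3.2}
$$

$$
|t^{b-1}B(-t)|\le C_A\Big(\frac1{\chi^3}+\frac1{\chi|t|}\Big)\exp\Big(\frac{|t|}r+\frac{9|t|}{A\chi}\Big). \tag{3.3}
$$

By (3.2), the Laplace representation given by Watson's theorem for large positive $x$ extends, by rotating the ray, to all ${\rm Re}\,\zeta>\sigma_c$:

$$
{\cal E}=x^b\int_{\arg t=-2\alpha}dt\,e^{-xt}t^{b-1}B(-t). \tag{3.4}
$$

In (3.3), $A$ is arbitrary and $\chi\ge|{\rm Im}\,t|/(2|t|)$. On any bounded set we therefore have $\ln|B(z)|\le C_\beta+\beta/|{\rm Im}\,z|$ for every $\beta>0$. Near the tip of the cut we need the stronger statement that, on bounded sets and for every $\beta>0$,

$$
\ln|B(z)|\le C_\beta+\frac{\beta}{{\rm dist}(z,[S_0,\infty))}. \tag{3.5}
$$

This is an elementary case of Levinson's log-log theorem. Let $2\varrho$ be the distance in (3.5). If $|{\rm Im}\,z|\ge\varrho/2$, there is nothing to prove. Otherwise, the square with vertices ${\rm Re}\,z\pm\varrho$ and ${\rm Re}\,z\pm i\varrho$ avoids the cut. Let $v$ be the coordinate measured from its center. On its sides, the function $p(v)=(\varrho-v)^{-1}+(\varrho+v)^{-1}$ has real part at least $1/(2|{\rm Im}\,v|)$. The maximum principle for $Be^{-2\beta p}$ gives $\ln|B(z)|\le C_\beta+4\beta/\varrho$, which is (3.5) after renaming $\beta$.

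As a by-product, the continued energy has a nonzero imaginary part with the bounce exponent:

$$
\limsup_{g\to0}\,g\ln|{\rm Im}\,{\cal E}(ge^{-i\pi})|=-S_0 . \tag{3.6}
$$

Indeed, by (3.4), $2i\,{\rm Im}\,{\cal E}$ is an integral along the two rays $\arg z=\pm\pi/3$. Their common apex can be moved arbitrarily close to $S_0$, which gives the upper bound. Conversely, Cauchy's formula on a small slit disk of radius $r'$ gives

$$
c_n=\frac1\pi\int_0^{r'}dg\,g^{-n-1}\,{\rm Im}\,{\cal E}+O(r'^{-n}).
$$

A faster decay than (3.6) would then make the radius of convergence of $B$ exceed $S_0$.

## 4. Convergence of the Resummed Vacuum Bubbles

We first bound $d_k$. Write $\lambda=-e^{-y}$, with $y=y_1+iy_2$, $y_1>0$ and $|y_2|\le\pi$. Then $t=-z=S_0/\sinh^2(y/2)$, and

$$
\frac{|t|}{\chi^2}=\frac1{({\rm Re}\,t^{-1/2})^2}\le\frac{4S_0}{y_1^2\cos^2(y_2/2)} .
$$

Fix $\sigma>\sigma_c$ and a small $\gamma>0$, and let $y_1\to0$. For $|y_2|\le\gamma$, (3.2) gives

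$$
\ln|B|\le\frac{4S_0\sigma^3}{y_1^2\cos^2(\gamma/2)}+O(|\ln y_1|).
$$

For $|y_2|\ge\gamma$, the point $z$ stays in a bounded set. Its distance from the cut is at least $S_0y_1^2/16$, because

$$
{\rm Re}\sqrt{1-z/S_0}=\frac{1-|\lambda|^2}{|1+\lambda|^2}\ge\frac{y_1}4 .
$$

Hence (3.5) bounds $\ln|B|$ from above by $o(y_1^{-2})$ there. The factor $(1+\lambda)^{2s}$ costs only a power of $y_1$.

We apply Cauchy's estimate on the circle $|\lambda|=e^{-y_1}$, with $y_1=2\sigma(S_0/k)^{1/3}$. Letting $\gamma\to0$ and $\sigma\to\sigma_c$, we find

$$
\limsup_{k\to\infty}k^{-2/3}\ln|d_k|\le3S_0^{1/3}\sigma_c . \tag{4.1}
$$

We next consider the functions multiplying $d_k$,

$$
I_k(\zeta)=x^b\int_{\arg t=-2\alpha}dt\,e^{-xt}t^{b-1}(1+\lambda)^{-2s}\lambda^k .
$$

They are analytic for ${\rm Re}\,\zeta>0$. At $\zeta=g^{-1/3}e^{i\pi/3}$, rotating the ray onto the upper side of the cut shows that ${\cal E}_P=\sum_{k\le P}d_kI_k$.

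Substitute $t=S_0^{1/3}\zeta^{-2}k^{2/3}v^2$ with $v>0$. Since $y=2\,{\rm arsinh}\sqrt{S_0/t}$, we have

$$
xt+ky=S_0^{1/3}\zeta k^{2/3}\Big(v^2+\frac2v\Big)-\frac{S_0x}{3v^3}+o(1),
$$

uniformly for $v\ge v_0>0$. The region $v<v_0$ is negligible for small $v_0$, because ${\rm Re}\,y\ge{\rm const}\cdot\min(1,|t|^{-1/2})$ on the ray. The function $v^2+2/v$ has the nondegenerate minimum $3$ at $v=1$. Laplace's method therefore gives

$$
I_k(\zeta)=(-1)^k\kappa(\zeta)\,k^{(2b+2s-1)/3}\exp\left(-3S_0^{1/3}\zeta k^{2/3}\right)[1+o(1)], \tag{4.2}
$$

locally uniformly in ${\rm Re}\,\zeta>0$, with $\kappa$ continuous and nonzero. The same calculation shows that the integral of the modulus of the integrand is $O(|I_k|)$.

For ${\rm Re}\,\zeta>\sigma_c$, (4.1) and (4.2) allow us to integrate (3.4) term by term. Thus

$$
{\cal E}=\sum_{k=0}^\infty d_kI_k(\zeta),\qquad\Big|\sum_{k>P}d_kI_k\Big|\le\exp\left[-3S_0^{1/3}\big({\rm Re}\,\zeta-\sigma_c-o(1)\big)P^{2/3}\right]. \tag{4.3}
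$$

In the metastable case ${\rm Re}\,\zeta=\frac12g^{-1/3}$, and (4.3) is (1.5). These estimates are uniform for $s$ in a bounded interval. Convergence therefore also holds if $s$ is retuned at each order within such an interval, as is done in [2].

Now suppose that $\sigma_c>0$. If (4.1) were strict, (4.2) would make the series converge locally uniformly in a larger half plane. This contradicts the definition of $\sigma_c$, so (4.1) is an equality.

Since $d_PI_P$ is the difference of two successive errors, (1.5) is then an equality as well. Moreover, there is a subsequence $k_j$ along which $|d_kI_k(\zeta)|\to\infty$ whenever $0<{\rm Re}\,\zeta<\sigma_c$. The series thus diverges for $g>g_c$. On the positive $u$ axis ${\rm Re}\,\zeta=u^{-1/3}$, so the threshold there is $\sigma_c^{-3}=8g_c$.

Finally, the $d_k$ are real. If ${\rm Im}\,{\cal E}_P$ converges at some $g>g_c$, then (4.2) requires

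$$
\sin^2\left[\frac{3\sqrt3}2\Big(\frac{S_0}g\Big)^{1/3}k_j^{2/3}-\arg\kappa\right]\to0 .
$$

By the Riemann–Lebesgue lemma, the average of this expression over any bounded set of positive measure in $g^{-1/3}$ tends to $1/2$. Such $g$ therefore form a set of measure zero. This completes the proof of (C).

## 5. Quantum Mechanics

In $D=1$ the threshold is finite for every $N$. The cause is the existence of Bender–Wu singularities [5], and we include a short proof of what is needed.

Let $e(\mu)$ be the ground state energy of $\frac12p^2+\frac12\mu q^2+\frac1{4!}(q^2)^2$. By scaling, $e(\zeta^2)=\zeta\,{\cal E}(\zeta^{-3})$. If $\sigma_c=0$, then $e$ is analytic off the negative $\mu$ axis. It remains an eigenvalue there, since the operators form an entire family with compact resolvent [5]. Taking expectation values in a normalized eigenvector gives

$$
{\rm Im}\,e=\tfrac12\langle q^2\rangle\,{\rm Im}\,\mu,\qquad{\rm Re}\,e\ge\tfrac12\langle q^2\rangle\,{\rm Re}\,\mu+\tfrac1{24}\langle q^2\rangle^2 .
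$$

By the first relation, $e$ maps the upper half plane to itself. Hence $|e|\le C/{\rm Im}\,\mu$ on bounded subsets of that half plane. The second relation gives $\langle q^2\rangle\le C(1+|e|^{1/2})$, and so ${\rm Im}\,e\le C({\rm Im}\,\mu)^{1/2}$.

By the reflection principle, $e$ is then entire. An entire function which preserves the upper half plane is linear, and this contradicts $e\sim\frac N2\sqrt\mu$ for large $\mu$. Therefore $g_c<\infty$.

The agreement found in [1] for $g\le4$ thus cannot persist to arbitrarily strong coupling. For any fixed $b$ and $s$, the formula eventually diverges there.

## 6. Tunneling in Two Dimensions

In $D=2$, the authors of [1] asked whether their failure to see convergence came from too few orders or from a fundamental obstruction. For $g<g_c$, statement (C) answers this: there is no obstruction, even with their original parameters.

The factor $8$ in (C) also gives an upper bound on $g_c$. Unlike the results above, this bound rests on a physical assumption and on published numerical work. For $N=1$, the stable model has an Ising critical point at $u_*/4!=2.807(34)$ [3]. Assume, as is generally expected, that ${\cal E}(u)$ is analytic for $0<u<u_*$ and singular at $u_*$. Then $\sigma_c\ge u_*^{-1/3}$, and hence

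$$
g_c\le u_*/8\simeq8.4 . \tag{6.1}
$$

Under this assumption, the phase transition of the *stable* theory limits the resummation in the *metastable* theory. The formula then diverges on most of the tunneling region $g\lesssim30$ estimated in [1]. The window $3\lesssim g\lesssim8$ emphasized in [2] is compatible with (6.1). The values tabulated there for $9\le g\le15$ may still be good approximations, but increasing $P$ at fixed $b$ and $s$ will not make them converge.

## 7. Conclusion

We have constructed the analytic continuation of the vacuum energy density of the $O(N)$ symmetric $\phi^4$ model through the metastable region, in $D=1$ and $D=2$. This proves the cut plane analyticity of the Borel transform assumed in [1,2]. It also shows that the vacuum bubble diagrams give the decay rate by a convergent formula, whose range and rate are fixed by $S_0$ and the single number $g_c$. The parameters $b$ and $s$ affect neither.

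We have not computed a numerical lower bound on $g_c$, and its finiteness in $D=2$ is conditional. The case $D=3$ is not covered, because (2.6) fails there and further renormalization is needed on the complex contour. The arguments leading from (A) to (B) and (C) use the dimension only to identify the radius of convergence with $S_0$. The main remaining task in $D=3$ is therefore to prove (A).
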